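# Asymptotically Optimal Profitable Scheduling on Multiple Speed-Scalable Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a factor $1+o(1)$, the optimal competitive ratio for profit-oriented scheduling on multiple speed-scalable processors. For every number of processors it is $(1+o(1))\,e^{\alpha-1}/\alpha$ as the energy exponent $\alpha$ grows. The best previous upper bound was the ratio $\alpha^\alpha$ of Kling and Pietrzyk [9]. We also improve on $\alpha^\alpha$ for every single $\alpha>1$, for instance from $27$ to $8$ for $\alpha=3$.

In this problem, preemptable jobs with workloads, deadlines, and values are revealed over time. A processor running at speed $s$ draws power $s^\alpha$, and the scheduler pays for the energy it uses and for the values of the jobs it does not finish. Our results also improve the known bounds for the classical case of one processor and mandatory jobs. There they close a gap of order $\alpha$ to the lower bound of Bansal, Chan, Katz, and Pruhs [3], and for $\alpha=3$ they lower the ratio from about $6.7$ to $2.82$.

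## 1 Introduction

A data center that can adjust the speeds of its processors faces two decisions whenever a job arrives: is the job worth its energy, and how fast should it run? Running slowly is cheap, but it leaves a backlog that becomes expensive if urgent work follows. Running fast protects against the future, but the future may turn out to be quiet. Accepting a job has similar side effects, since it raises the cost of later and possibly more valuable jobs.

How much must a scheduler lose by not knowing the future? The known guarantees grow like $\alpha^\alpha$ as soon as there are job values or several processors, while the known lower bound is only exponential in $\alpha$. We show that the lower bound is asymptotically exact, including its leading constant.

**Related Work.** Yao, Demers, and Shenker [13] introduced speed scaling with deadlines for one processor that has to finish all jobs. Bansal, Kimbrel, and Pruhs [4] showed that the algorithm *Optimal Available* (OA) of [13] is exactly $\alpha^\alpha$-competitive. They also gave the algorithm BKP, with ratio $2(\frac{\alpha}{\alpha-1})^\alpha e^\alpha$. The algorithm qOA of Bansal et al. [3] is better for small exponents, with ratios of about $2.4$ for $\alpha=2$ and $6.7$ for $\alpha=3$. The same paper proves the lower bound $e^{\alpha-1}/\alpha$. Albers, Antoniadis, and Greiner [1] extended OA and its ratio $\alpha^\alpha$ to multiple processors with migration.

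Chan, Lam, and Li [5] added job values and obtained the ratio $\alpha^\alpha+2e\alpha$ on one processor. The work closest to ours is that of Kling and Pietrzyk [9], whose primal-dual algorithm is exactly $\alpha^\alpha$-competitive on any number of processors. Nguyen [11] treated general convex power functions on one processor and recovered $\alpha^\alpha$ for $s^\alpha$. We know of no better bound for the problem with values, nor for multiple processors without values.

We also draw on work about meeting deadlines with faster processors. Lam and To [10] introduced a *yardstick* schedule, which may run a job on several processors at once and serves as a guide for the real schedule. Anand, Garg, and Megow [2] used it to obtain the speed factor $e/(e-1)$.

**Our Contribution.** We give a deterministic online algorithm whose ratio is $(1+O(\ln^2\alpha/\alpha))\,e^{\alpha-1}/\alpha$, uniformly in the number $m$ of processors (Theorem 5). No online algorithm, even a randomized one, beats $e^{\alpha-1}/\alpha$ for any $m$. This lower bound is a direct extension of the one in [3]. A simpler variant of our algorithm gives explicit ratios below $\alpha^\alpha$ for all $\alpha>1$ (Theorem 6). Table 1 lists some of them.

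| Setting | $\alpha=2$, before | $\alpha=2$, here | $\alpha=3$, before | $\alpha=3$, here |
|---|---|---|---|---|
| values, any $m$ | 4 | 2.72 | 27 | 8 |
| values, $m=1$ | 4 | 2.06 | 27 | 4.33 |
| mandatory jobs, any $m$ | 4 | 2.45 | 27 | 7.05 |
| mandatory jobs, $m=1$ | 2.4 | 1.55 | 6.7 | 2.82 |

**Table 1** Upper bounds on the competitive ratio.

The algorithm slices the speed axis into *layers* and spreads every job over a range of layers. Each layer receives only work that is feasible at its own speed. This can be read as the average, over all offsets, of a randomized doubling strategy (see [6] for that technique). On multiple processors, scheduling a layer online needs extra speed, and paying for it separately in each layer would increase the base of the exponential. We avoid this with a submodular potential under which the extra speed and the unfinished work of lower layers share the same capacity.

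We do not determine the exact optimal ratio for a fixed $\alpha$, and we make no claims about running time.

## 2 Model & Preliminaries

There are $m$ processors, each drawing power $s^\alpha$ at speed $s$, where $\alpha>1$. We write $p:=\alpha-1$ throughout. Jobs are numbered in order of arrival. Job $j$ has a *window* $I_j=[r_j,d_j)$, a *workload* $w_j>0$, and a *value* $v_j\in(0,\infty]$, all revealed at time $r_j$. Its *density* is $\delta_j:=w_j/|I_j|$, and it is *alive* during $I_j$. Jobs may be preempted and migrated, but a job never runs on two processors at once.

The cost of a schedule is its energy plus the values of all jobs that do not receive their workload within their window. Jobs of infinite value are *mandatory*. Let $\mathrm{OPT}$ be the optimal offline cost. Let $\mathrm{CR}(\alpha,m)$ be the infimum of the competitive ratios of deterministic online algorithms.

For a vector $y$ and a job set $S$ we write $y(S)=\sum_{j\in S}y_j$. Let $n_S(x)$ count the jobs of $S$ alive at time $x$, and put
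$$\rho(S):=\int\min\{m,n_S(x)\}\,dx .$$
This is the total processor time that $S$ can use. It is a *rank function*: monotone, submodular, and zero on $\emptyset$. For a rank function $f$, let $\mathcal P(f):=\{y\ge0: y(S)\le f(S)\text{ for all }S\}$. We call $y$ *$\theta$-feasible* if $y\in\mathcal P(\theta\rho)$.

### 2.1 Fluid Schedules

A *fluid schedule* consists of measurable processor speeds $P_1(t)\ge\dots\ge P_m(t)\ge0$ and job rates $s_j(t)\ge0$ such that
$$\sum_{j\in S}s_j(t)\le\sum_{i\le\min\{m,|S|\}}P_i(t)\qquad\text{for all }S. \tag{1}$$
Its energy is $\sum_i\int P_i^\alpha$. An online fluid algorithm accepts or rejects each job on arrival. It then fixes a bounded plan that finishes all accepted jobs, and follows this plan until the next arrival.

▶ **Proposition 1.** *A $\Gamma$-competitive fluid algorithm yields a $(\Gamma+\eta)$-competitive algorithm for every $\eta>0$.*

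**Proof.** Cut the plan into slots that contain no deadline. In each slot, run every processor at its average planned speed and give every job its planned work. The integrated form of (1) is the condition for such a preemptive schedule to exist on processors of different speeds [8]. By Jensen's inequality, a completed slot costs no more than planned.

It remains to handle slots that are interrupted by an arrival. Let $B$ bound the speeds in the plan made at the $k$-th arrival. Give each slot a length of at most $\gamma_k\min\{1,g\}$, where $g$ is the distance from its right end to the next deadline. (The slots thus accumulate at deadlines.) At an interruption we have overspent at most $mB^\alpha\gamma_k$ energy, and each job is behind by at most $B\gamma_kg$. In all later plans, add a constant rate of at most $B\gamma_k$ to each such job for the rest of its window, and add these rates to $P_1$.

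The overspent energy and the $L^\alpha$-norm of the added speed have bounds that are known at the $k$-th arrival and tend to zero with $\gamma_k$. The optimal cost of the first job alone is a known positive lower bound on $\mathrm{OPT}$. By Minkowski's inequality, we can therefore choose the $\gamma_k$ online so that the total extra cost is at most $\eta\,\mathrm{OPT}$. ◀

We obtain our fluid schedules from potentials, using the following tool.

▶ **Proposition 2.** *For $t\in[t_0,t_1]$, let $C_t$ and $R_t$ be rank functions on a finite job set, with $R_t$ bounded and measurable in $t$. Suppose that*
$$C_t(S)-C_{t'}(S)\le\int_t^{t'}R_x(S)\,dx\qquad\text{for all }S\text{ and }t\le t'.$$
*Then for every $u\in\mathcal P(C_{t_0})$ there are rates $s(t)\in\mathcal P(R_t)$ with $u-\int_{t_0}^ts\in\mathcal P(C_t)$ for all $t$.*

**Proof.** We use two standard facts about rank functions [12, Chapter 44]. First, $\mathcal P(f+g)=\mathcal P(f)+\mathcal P(g)$. Second, the vertices of $\mathcal P(f)$ are the greedy vectors. These have entries $f(\{j_1,\dots,j_i\})-f(\{j_1,\dots,j_{i-1}\})$ on some list $j_1,\dots,j_k$ of distinct jobs and are zero elsewhere.

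By the first fact, every vector in $\mathcal P(C_t)$ is the sum of a vector in $\mathcal P(C_{t'})$ and a vector $z\in\mathcal P(\int_t^{t'}R_x\,dx)$. Greedy vectors are linear in $f$, so $z=\int_t^{t'}s$ for suitable rates $s(x)\in\mathcal P(R_x)$. This gives the claim at all points of any finite partition of $[t_0,t_1]$.

Now take dyadic partitions. The admissible rate functions form a closed, bounded, convex subset of $L^2$. Hence a subsequence converges weakly to an admissible limit, which satisfies the claim at all dyadic points. For any other $t$, let dyadic points $t''$ increase to $t$ and use $C_{t''}\le C_t+\int_{t''}^tR_x\,dx$. ◀

### 2.2 Lower Bounds on the Optimal Cost

Define the *break-even speed* $\pi_j$ of job $j$ by $v_j=\alpha w_j\pi_j^p$. For $\theta>0$, let
$$J_\theta:=\{j:\pi_j>\theta\},\qquad X(\theta):=\max_{S\subseteq J_\theta}\big(w(S)-\theta\rho(S)\big).$$

▶ **Proposition 3.** *We have $\mathrm{OPT}\ge\sum_j\min\{v_j,w_j\delta_j^p\}$ and $\mathrm{OPT}\ge\alpha p\int_0^\infty\theta^{p-1}X(\theta)\,d\theta$.*

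**Proof.** By convexity, finishing $j$ takes energy at least $w_j\delta_j^p$, which gives the first bound.

For the second, consider any schedule, with processor speeds $P_i$. It does at most $\theta\rho(S)+\sum_i\int(P_i-\theta)_+$ work on $S$ within the windows. Hence
$$X(\theta)\le\sum_i\int(P_i(t)-\theta)_+\,dt+\sum_{j\text{ unfinished}}w_j\mathbf 1[\pi_j>\theta].$$
Integrate against $\alpha p\,\theta^{p-1}d\theta$. This turns $(P_i-\theta)_+$ into $P_i^\alpha$ and $w_j\mathbf 1[\pi_j>\theta]$ into $v_j$. ◀

### 2.3 Virtual Schedules

Our yardstick ignores the rule that a job uses only one processor. Fix a speed $\theta$ and jobs with sizes $y_j$. If job $j$ has remaining size $z_j$, its *front* is $f_j:=d_j-z_j/\theta$. We picture its remaining work as spread with density $\theta$ over $[f_j,d_j)$, and call the position of a piece of work its *tag*.

The *virtual schedule* is *busy* whenever released work remains. It then works at total rate $m\theta$ on the smallest tags, sharing equally among jobs with the same front.

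▶ **Proposition 4.** *If $y$ is $\theta$-feasible, then work with tag $x$ is processed by time $x$. In particular, all jobs finish in time.*

**Proof.** Otherwise there is a time $x$ at which work with a tag below $x$ is pending. Let $t_0$ be the earliest time such that work of this kind is pending throughout $[t_0,x]$. Let $S$ be the set of jobs that are released in $[t_0,x]$ and have such work. During $[t_0,x]$ the schedule processes only such work of $S$, so
$$m\theta(x-t_0)<\sum_{j\in S}\big(y_j-\theta(d_j-x)_+\big).$$
But $y(S)\le\theta\rho(S)\le\theta\big(m(x-t_0)+\sum_{j\in S}(d_j-x)_+\big)$, a contradiction. ◀

## 3 An Online Layering Algorithm

Our algorithm has two parameters, $\kappa>1$ and $\varepsilon\in(0,\infty]$. We first describe how it selects jobs and distributes their work. Section 4 turns this distribution into a fluid schedule.

**The Layering Algorithm.** There is a *layer* for every speed $\theta>0$, and layer $\theta$ has weight $d\theta/(\theta\ln\kappa)$. An arriving job reserves as much room $y_j(\theta)$ as it can in every layer below its break-even speed. It is accepted if some range $[\ell_j,h_j)$ of these layers, with $h_j/\ell_j=\kappa e^\varepsilon$, holds its whole workload. An accepted job *closes* all layers below $\ell_j$ during its window, which delays later jobs in those layers. Listing 1 gives the details.

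```
{executed when job j arrives}
1  for every θ < π_j:
2     r_j^θ  := max( r_j , max{ d_k : k < j accepted, ℓ_k > θ } )
3     y_j(θ) := the largest value in [0, w_j] for which (y_k(θ) : k ∈ J_θ, k ≤ j)
                is θ-feasible with respect to the windows [r_k^θ, d_k)
4  let g(h) be the integral of y_j(θ)/θ from h/(κ e^ε) to h
5  if g(h) = w_j ln κ for some h ≤ π_j:  accept j, h_j := the smallest such h
6  else:                                 reject j, h_j := π_j
7  ℓ_j := h_j/(κ e^ε)
```
**Listing 1** The layering algorithm. For $\varepsilon=\infty$ we have $\ell_j=0$, and no layer is ever closed.

A window $[r_k^\theta,d_k)$ may be empty. Reservations stay in place even if they are not used, in particular for rejected jobs. Each function $y_j$ is piecewise linear and at most $\theta|I_j|$, so $g$ is continuous and tends to $0$ as $h\to0$. A mandatory job has $y_j(\theta)=w_j$ for all large $\theta$ and is therefore accepted. For every job we get
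$$\int_{\ell_j}^{h_j}y_j(\theta)\frac{d\theta}{\theta\ln\kappa}\le w_j,\qquad\text{with equality if }j\text{ is accepted.} \tag{2}$$

Layer $\theta$ *contains* the accepted jobs with $\ell_j\le\theta<h_j$, each with size $y_j(\theta)$ and release time $r_j^\theta$. Proposition 4 applies to the virtual schedule of these jobs.

Let $\ell(x)$ be the largest $\ell_j$ of an accepted job alive at $x$, or $0$ if there is none. Layer $\theta$ is closed on the set $K_\theta:=\{x:\ell(x)>\theta\}$. We measure the total amount of closing by
$$\Lambda:=m\int\ell(x)^\alpha dx=m\int_0^\infty\alpha\theta^p|K_\theta|\,d\theta .$$

**Concerning Dense Jobs.** A single dense job should not close layers on a huge number of processors. For finite $\varepsilon$ we therefore apply a *filter* before Listing 1. Let $M:=\lfloor m/\alpha^3\rfloor$. Job $j$ belongs to *group* $i\in\mathbb Z$ if $(1+1/\alpha)^i\le\delta_j<(1+1/\alpha)^{i+1}$.

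1. If $v_j<w_j\delta_j^p$, job $j$ is *discarded*.
2. Otherwise, suppose that fewer than $M$ earlier side jobs of its group have a deadline after the midpoint of $I_j$. Then $j$ becomes a *side job* and runs at rate $2\delta_j$ during the second half of $I_j$.
3. All other jobs are *main jobs* and are passed to Listing 1.

For $\varepsilon=\infty$, all jobs are main jobs. From now on, $J_\theta$ and $X(\theta)$ refer to main jobs only. Proposition 3 remains valid, since this can only decrease $X$.

**Relation to Doubling.** Suppose that a small job just starts to fit at speed $\sigma$. It is then spread over the layers $[\sigma,\kappa\sigma)$. Layer $\theta$ contributes speed $d\theta/\ln\kappa$, so all layers up to $\kappa\sigma$ together have speed $\sigma\kappa/\ln\kappa$. The minimum of $\kappa/\ln\kappa$ is $e$, as in randomized doubling [6]. It is a smooth minimum, so taking $\kappa$ slightly below $e$ costs only a second-order term. This small change will pay for both the rejected jobs and the restriction to nonparallel jobs.

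## 4 Analysis

Our main result is

▶ **Theorem 5.** *For all $\alpha>1$ and $m\ge1$ we have $\mathrm{CR}(\alpha,m)\ge e^{\alpha-1}/\alpha$, and this bound also holds for randomized algorithms. As $\alpha\to\infty$,*
$$\mathrm{CR}(\alpha,m)\le\Big(1+O\Big(\frac{\ln^2\alpha}{\alpha}\Big)\Big)\frac{e^{\alpha-1}}{\alpha},$$
*where the hidden constant does not depend on $m$. Both bounds also hold if all jobs are mandatory.*

For specific exponents we have explicit bounds. Let $b:=1$ if $m=1$, and $b:=e/(e-1)$ otherwise.

▶ **Theorem 6.** *For all $\alpha>1$, $m\ge1$, and $\kappa>1$,*
$$\mathrm{CR}(\alpha,m)\le\max\Big\{\kappa^{\alpha-1},\ \frac{b^{\alpha-1}(\kappa^{\alpha-1}-1)}{(\alpha-1)(\ln\kappa)^\alpha}\Big\}.$$
*For $\kappa=e$ this is strictly less than $\alpha^\alpha$. If all jobs are mandatory, the first term of the maximum can be dropped.*

Section 4.1 charges the layers and the rejected jobs to the optimum. Section 4.2 introduces the potential that turns virtual schedules into fluid ones, which suffices to prove Theorem 6 in Section 4.3. Section 4.4 lets the layers share their extra speed, and Section 4.5 bounds the cost of closing layers. Section 4.6 combines these results into a proof of Theorem 5.

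### 4.1 Charging the Layers to the Optimum

Let $\rho_\theta$ be the function $\rho$ for the windows $[r_j^\theta,d_j)$. The part of $I_j$ before $r_j^\theta$ lies in $K_\theta$, so
$$\rho_\theta(S)\ge\rho(S)-m|K_\theta|. \tag{3}$$

Call $S\subseteq J_\theta$ *tight* if $\sum_{j\in S}y_j(\theta)=\theta\rho_\theta(S)$. By submodularity, the union $Z_\theta$ of all tight sets is tight. By line 3 of Listing 1, it contains every $j\in J_\theta$ with $y_j(\theta)<w_j$.

The *budget* of a main job $j$ is
$$\Delta_j:=\frac{\alpha p}{1-e^{-\varepsilon p}}\int_0^{\pi_j}\theta^{p-1}\big(w_j-y_j(\theta)\big)\,d\theta .$$

▶ **Lemma 7.** $\sum_j\Delta_j\le(\mathrm{OPT}+p\Lambda)/(1-e^{-\varepsilon p})$.

**Proof.** By tightness and (3),
$$\sum_{j\in J_\theta}\big(w_j-y_j(\theta)\big)=w(Z_\theta)-\theta\rho_\theta(Z_\theta)\le X(\theta)+\theta m|K_\theta|.$$
Integrate against $\alpha p\,\theta^{p-1}d\theta$ and apply Proposition 3. ◀

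▶ **Lemma 8.** *Every main job $j$ satisfies the following.*

*(a) If $j$ is rejected, then $v_j\le\kappa^p\Delta_j$.*

*(b) $\alpha\int_{\ell_j}^{h_j}\theta^{p-1}y_j(\theta)\,d\theta\le\frac{\kappa^p-1}{p}\Delta_j$.*

*(c) For finite $\varepsilon$, $\int_{\ell_j}^{h_j}\alpha\theta^p\,\mathbf 1[y_j(\theta)<w_j]\,d\theta\ge(e^{\varepsilon\alpha}-1)\ell_j^\alpha$.*

**Proof.** Consider functions $\phi\colon[\ell_j,h_j]\to[0,1]$ with $\int\phi\,d\theta/\theta\le\ln\kappa$. For any $q>0$, the integral $\int\theta^q\phi\,d\theta/\theta$ is maximized by the indicator of $[h_j/\kappa,h_j]$, because $\theta^q$ is increasing. By (2), both $y_j/w_j$ and $\mathbf 1[y_j=w_j]$ are such functions.

Taking the first function with $q=p$ gives
$$\int_{\ell_j}^{h_j}\theta^{p-1}y_j\,d\theta\le\frac{\kappa^p-1}{p}\,w_j\Big(\frac{h_j}{\kappa}\Big)^p
\quad\text{and}\quad
\int_{\ell_j}^{h_j}\theta^{p-1}(w_j-y_j)\,d\theta\ge\frac{1-e^{-\varepsilon p}}{p}\,w_j\Big(\frac{h_j}{\kappa}\Big)^p .$$
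The second inequality yields $\Delta_j\ge\alpha w_j(h_j/\kappa)^p$. This proves (b), and it proves (a) because a rejected job has $h_j=\pi_j$. Taking the second function with $q=\alpha$ gives (c), since $h_j/\kappa=e^\varepsilon\ell_j$. ◀

### 4.2 From Virtual to Fluid Schedules

A virtual schedule may process a job in a burst that a single processor cannot follow. We let the real job fall behind, and we bound the total lag of every job set by a *buffer*.

The shape of the buffer depends on a parameter $\lambda\ge1$. Put $c:=1/(1-e^{-\lambda})$ and $a:=c\lambda$, and for $N\ge0$ define
$$\chi(N):=\min\Big\{1,\frac{e^{N/m}-1}{e^\lambda-1}\Big\},\qquad\psi(N):=\int_0^N(1-\chi).$$
The function $\psi$ is concave and nondecreasing. Direct integration gives
$$\psi(N)+m\chi(N)=\min\{cN,am\}. \tag{4}$$
In particular, $\psi(N)=(a-1)m$ for $N\ge\lambda m$. Concavity then gives $\frac a{a-1}\psi(N)\ge\min\{cN,am\}$ for all $N$. By (4), this means
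$$(\kappa-1)\psi(N)\ge m\chi(N)\qquad\text{if }\kappa=\tfrac a{a-1}. \tag{5}$$

A *configuration* at time $t$ consists of virtual schedules of feasible vectors for some layers. Each of them has been simulated up to its own *clock* $\tau_\theta\ge t$. An *item* is the occurrence of a job in one of these schedules. It has a remaining size $z$, a front $f$, and a fixed *width* $\omega>0$, and there are finitely many items. The configuration also has a bounded *height* function $T\ge0$ such that
$$\omega\,T(x)\ge\theta\quad\text{for every item of a job }j\text{ in a layer }\theta\text{ and all }x\in[t,d_j). \tag{6}$$
Let $N_S(x)$ be the total width of those items of jobs in $S$ that have $f>x$. This is nonincreasing in $x$. The *potential* of $S$ is
$$C(S):=\sum_{\text{items of }S}z+\int_t^\infty T(x)\,\psi\big(N_S(x)\big)\,dx .$$

▶ **Lemma 9.** *The potential has the following properties.*

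*(a) It is a rank function, and $C(\{j\})=0$ once $t\ge d_j$.*

*(b) If the items of a new job $j$ are added, then $C(S\cup\{j\})$ is at least the old value of $C(S)$ plus the sizes of these items.*

*(c) Suppose the clock of layer $\theta$ is advanced from $\tau$ to $\tau'$ while $t$ and $T$ stay fixed, and let $N_S^+$ be the resulting function $N_S$. Then $C(S)$ decreases by at most*
$$m\theta\int_\tau^{\tau'}\mathbf 1[\text{layer }\theta\text{ is busy at }s]\;\chi\big(N_S^+(s)\big)\,ds .$$

**Proof.** For fixed $x$, the value $N_S(x)$ is additive in $S$, and $\psi$ is concave and nondecreasing. Together with Proposition 4, this gives (a) and (b).

For (c), let the front of an item of $S$ move from $f$ to $f^+$. Its remaining size drops by $\theta(f^+-f)$, and it adds $\omega$ to $N_S$ on $[f,f^+)$. By concavity,
$$\psi(N_S^+)-\psi(N_S)\ge(N_S^+-N_S)\big(1-\chi(N_S^+)\big).$$
Using (6), the net decrease of $C(S)$ is therefore at most
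$$\sum_{\text{items of }S}\theta\int_f^{f^+}\chi\big(N_S^+(x)\big)\,dx .$$
So each unit of processed work with tag $x$ costs at most $\chi(N_S^+(x))$. By Proposition 4, it is processed at a time $s\le x$, and then $\chi(N_S^+(x))\le\chi(N_S^+(s))$. Finally, work is processed at rate $m\theta$ while the layer is busy. ◀

As a first application we obtain the speed factor of [2] in the form that we need.

▶ **Corollary 10.** *Suppose jobs arrive online and their sizes are $\theta$-feasible. Then one can choose rates online that process exactly these sizes within the windows and satisfy $\sum_{j\in S}s_j(t)\le b\theta\min\{m,|S|\}$ for all $S$.*

**Proof.** For $m=1$, use the virtual schedule itself. Otherwise take $\lambda=1$, so that $a=c=b$. Use a single layer with clock $t$, unit widths, and $T\equiv\theta$.

Let time pass from $t$ to $t'$ without an arrival. We advance the clock and remove $[t,t')$ from the integral in $C$. Since $N_S^+\le n_S$, Lemma 9(c) and (4) show that $C(S)$ decreases by at most
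$$\int_t^{t'}\theta\big(m\chi(n_S)+\psi(n_S)\big)=\int_t^{t'}b\theta\min\{m,n_S\}.$$
Proposition 2 now provides rates that keep the vector of remaining real work in $\mathcal P(C)$. Arrivals preserve this invariant by Lemma 9(b). By Lemma 9(a), each job is finished at its deadline. ◀

### 4.3 A Bound for Every Exponent

**Proof of Theorem 6.** Run Listing 1 with $\varepsilon=\infty$, so that $\Lambda=0$ and $\sum_j\Delta_j\le\mathrm{OPT}$. Fix $\gamma>1$ and merge the layers in $(\gamma^{i-1},\gamma^i]$ into *band* $i\in\mathbb Z$. In this band, an accepted job $j$ has size
$$u_{ji}:=\int_{\gamma^{i-1}}^{\gamma^i}y_j(\theta)\,\mathbf 1[\theta<h_j]\,\frac{d\theta}{\theta\ln\kappa}.$$
By (2), $\sum_iu_{ji}=w_j$. Integrating the feasibility constraints of the layers shows that the sizes in band $i$ are $\sigma_i$-feasible, where $\sigma_i:=(\gamma^i-\gamma^{i-1})/\ln\kappa$. Apply Corollary 10 to each band and add up the rates.

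At a given time, write the total rate in band $i$ as $b\sigma_i\nu_i$ with $\nu_i\in[0,m]$. Let the band contribute $b\sigma_i\min\{1,(\nu_i-k+1)_+\}$ to the speed $P_k$. Then (1) holds.

The bands up to $i$ contribute at most $b\gamma^i/\ln\kappa$ to any processor. Adding the bands in increasing order therefore shows that a unit of work in band $i$ costs at most $\alpha(b\gamma^i/\ln\kappa)^p$ energy. By Lemma 8(b), the total energy is at most
$$\frac{(\gamma b)^p}{(\ln\kappa)^\alpha}\sum_{j\text{ accepted}}\alpha\int_0^{h_j}\theta^{p-1}y_j\,d\theta\ \le\ \frac{(\gamma b)^p(\kappa^p-1)}{p(\ln\kappa)^\alpha}\sum_{j\text{ accepted}}\Delta_j .$$
Rejected jobs cost at most $\kappa^p\sum_{j\text{ rejected}}\Delta_j$ by Lemma 8(a). Proposition 1 and $\gamma\to1$ give the stated bounds.

Now let $\kappa=e$. The first term is below $\alpha^\alpha$ because $p<\alpha\ln\alpha$. Since $\ln b<1/2$, the logarithm of the second term is less than $p+\ln\frac{\sinh(p/2)}{p/2}$. This expression agrees with $\ln\alpha^\alpha=(1+p)\ln(1+p)$ in the limit $p\to0$. Its derivative is at most $1+\min\{p/12,1/2\}\le1+\ln(1+p)$, which is the derivative of $(1+p)\ln(1+p)$. ◀

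Table 1 uses $\kappa=e$ in its first row. The second row uses $\kappa=2.05$ for $\alpha=2$ and $\kappa=2.08$ for $\alpha=3$. The last two rows use $\kappa=5$ for $\alpha=2$ and $\kappa=4$ for $\alpha=3$.

### 4.4 Sharing the Buffer Between Layers

We now remove the factor $b^{\alpha-1}$. For the rest of the upper bound, let $\alpha$ be large and set
$$\varepsilon:=\frac{5\ln\alpha}{\alpha},\qquad\lambda:=1+70\varepsilon,\qquad\kappa:=\frac a{a-1}.$$
At $\lambda=1$ we have $\kappa=e$ and $d\ln\kappa/d\lambda=-(e-2)$. Hence, for large $\alpha$,
$$2\le\kappa\le e^{1-\varepsilon},\qquad e^\varepsilon\le\kappa,\qquad\kappa=e\,(1-O(\varepsilon)),\qquad\frac\kappa{\ln\kappa}=e\,(1+O(\varepsilon^2)). \tag{7}$$

The idea is to simulate a layer in advance over the period in which it is closed. By (5), the resulting loss of potential is covered by the buffer of the layer that is $\kappa$ times faster.

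Let $B_t$ be the set of layers $\theta\ge\kappa\ell(t)$ whose virtual schedule is busy at time $t$. Let $|B_t|$ be its Lebesgue measure, and put
$$P(t):=\frac{\kappa\ell(t)+|B_t|}{\ln\kappa}.$$

▶ **Lemma 11.** *The accepted main jobs can be finished online with rates that satisfy $\sum_{j\in S}s_j(t)\le P(t)\min\{m,|S|\}$ for all $S$.*

**Proof.** For $\xi\in[0,1)$, consider the *chain* of layers $\{\kappa^{i+\xi}:i\in\mathbb Z\}$. Summing over a chain and averaging over $\xi$ is the same as integrating against $d\theta/(\theta\ln\kappa)$. We maintain one configuration for each chain.

*The configuration.* At time $t$, the clock $\tau_\theta$ is the maximum of $t$ and the deadlines of all accepted jobs $k$ so far with $\ell_k>\theta$. Clocks are nonincreasing in $\theta$. A new job enters layer $\theta$ exactly at the current clock, which equals $r_j^\theta$. So the virtual schedules can be simulated online up to their clocks.

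Let $T(x)$ be the lowest layer of the chain whose clock is at most $x$. We set $T(x)=0$ if no accepted job known so far is alive at $x$.

An accepted job $j$ has exactly one item in a layer from $[\ell_j,\kappa\ell_j)$, and we give it width $1$. It may have a second item, in a layer from $[\kappa\ell_j,h_j)$, and we give that one width $\kappa$. The second item exists for a set of $\xi$ of measure $\varepsilon/\ln\kappa$. On $I_j$, the height is at least the layer of the first item, so (6) holds.

Let $C^\xi$ be the potential of chain $\xi$, and let $C:=\int_0^1C^\xi d\xi$. This is a rank function. We keep the vector of remaining real work in $\mathcal P(C)$, which finishes all jobs in time by Lemma 9(a).

*Arrivals.* When $j$ is accepted, we first advance the clocks of all layers $\theta<\ell_j$ to $\max\{\tau_\theta,d_j\}$, from low layers to high layers. We claim that no value $C^\xi(S)$ decreases.

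Layers below all existing items are already closed throughout the windows of all earlier accepted jobs. Advancing them changes $T$ only where $N_S=0$. This leaves finitely many layers.

Consider one such layer $\theta$ with $\tau_\theta<d_j$. By Lemma 9(c), advancing it costs at most $\theta\int_{\tau_\theta}^{d_j}m\chi(N_S^+)$. The height on $[\tau_\theta,d_j)$ then rises from $\theta$ to $\kappa\theta$, which gains $\theta\int_{\tau_\theta}^{d_j}(\kappa-1)\psi(N_S^+)$. By (5), the gain covers the cost, and the claim follows.

We then add the items of $j$. By (2), their total size averaged over $\xi$ is $w_j$. Lemma 9(b) shows that the invariant is preserved.

*Passing time.* Let time pass from $t$ to $t'$ without an arrival. We advance every clock below $t'$ to $t'$ and remove $[t,t')$ from the integral in $C^\xi$.

Fix $s\in[t,t')$ at which an accepted job is alive; other times contribute nothing. Write $\ell=\ell(s)$ and $T=T(s)$, so that $T\in[\ell,\kappa\ell)$. Only layers $\theta\ge T$ are advanced through $s$. If such a layer is busy at $s$, it contains a job alive at $s$, so $\theta<\kappa e^\varepsilon\ell$. Hence the only candidates are $T$ and $\kappa T$, and the latter only if $T<e^\varepsilon\ell$.

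Let $\Omega$ be the total width of the items of those jobs in $S$ that are alive at $s$. Then $N_S^+(s)\le\Omega$. By Lemma 9(c), the decrease of $C^\xi(S)$ is at most the integral over $s$ of
$$r^\xi:=T\psi(\Omega)+mT\chi(\Omega)+\mathbf 1[\kappa T\in B_s]\,m\kappa T\chi(\Omega).$$
By (4), we have the two bounds
$$r^\xi\le amT+m\kappa T\,\mathbf 1[\kappa T\in B_s],\qquad r^\xi\le cT\Omega\,\big(1+\kappa\,\mathbf 1[T<e^\varepsilon\ell]\big).$$

*Averaging.* The average of $T$ over $\xi$ is $(\kappa-1)\ell/\ln\kappa$, and $a(\kappa-1)=\kappa$. So the first bound averages to $mP(s)$.

The second bound is a sum over the $n_S(s)$ alive jobs of $S$. The term of one job equals $cT$, except on a set of $\xi$ of measure at most $2\varepsilon/\ln\kappa$. On that set it exceeds $cT$ by at most $c\kappa\ell\,((1+\kappa)^2-1)$. Using $c(\kappa-1)=\kappa/\lambda$ and $2\le\kappa\le e$, its average is at most
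$$\frac{\kappa\ell}{\lambda\ln\kappa}\Big(1+\frac{2\varepsilon\kappa^2(\kappa+2)}{\kappa-1}\Big)\le\frac{\kappa\ell}{\lambda\ln\kappa}(1+70\varepsilon)=\frac{\kappa\ell}{\ln\kappa}\le P(s).$$

Thus $C(S)$ decreases by at most $\int_t^{t'}P(s)\min\{m,n_S(s)\}\,ds$. Proposition 2 provides the required rates until the next arrival. ◀

▶ **Lemma 12.** $\displaystyle m\int P(t)^\alpha dt\le\frac1{(\ln\kappa)^\alpha}\Big(\kappa^\alpha\Lambda+\frac{\kappa^p}p\sum_j\Delta_j\Big)$.

**Proof.** Since $B_t\subseteq[\kappa\ell(t),\infty)$, we have
$$\big(\kappa\ell(t)+|B_t|\big)^\alpha\le\big(\kappa\ell(t)\big)^\alpha+\int_{B_t}\alpha\theta^p\,d\theta .$$
Layer $\theta$ is busy for a total time of $\sum_jy_j(\theta)/(m\theta)$, summed over the jobs it contains. Integrate over $t$ and apply Lemma 8(b). ◀

### 4.5 Bounding the Cost of Closed Layers

It remains to show that the filter and the closed layers contribute only lower-order terms. By Proposition 3, the discarded jobs cost at most $\mathrm{OPT}$, and the other jobs satisfy
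$$\sum_{j\text{ not discarded}}|I_j|\,\delta_j^\alpha\le\mathrm{OPT}. \tag{8}$$
Let $\delta(x)$ be the largest density of a main job alive at $x$, or $0$ if there is none.

▶ **Lemma 13** (Main Jobs). $m\int\delta(x)^\alpha dx\le2e\alpha^3\,\mathrm{OPT}$.

**Proof.** Let $E_i$ be the set of times at which at least $M+1>m/\alpha^3$ non-discarded jobs of group $i$ are alive. Then $m|E_i|\le\alpha^3\sum_j|I_j|$, where the sum is over the non-discarded jobs of that group.

By the filter rule, the first half of the window of every main job in group $i$ lies in $E_i$. Doubling each component of $E_i$ to the right thus covers these windows, so their union has measure at most $2|E_i|$. Within a group, the values $\delta_j^\alpha$ differ by a factor of at most $e$. Sum over the groups and use (8). ◀

▶ **Lemma 14** (Closed Layers). $\Lambda=O(\alpha^{-2})\,\mathrm{OPT}$.

**Proof.** Let $U_\theta$ be the union of the windows $I_j$ with $j\in Z_\theta$. For each $x$ with $\ell(x)>0$, apply Lemma 8(c) to a job that attains $\ell(x)$. Integrating over $x$ gives
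$$(\alpha^5-1)\Lambda\le m\int_0^\infty\alpha\theta^p|U_\theta|\,d\theta. \tag{9}$$

We now bound $|U_\theta|$. Write $Z=Z_\theta$ and $\theta'=(1-1/\alpha)\theta$. Tightness and (3) give $w(Z)\ge\theta\rho(Z)-\theta m|K_\theta|$. Since $Z\subseteq J_{\theta'}$,
$$X(\theta')\ge w(Z)-\theta'\rho(Z)\ge\frac\theta\alpha\rho(Z)-\theta m|K_\theta|.$$
So the set $F_\theta:=K_\theta\cup\{x:n_Z(x)\ge m\}$ satisfies
$$m|F_\theta|\le m|K_\theta|+\rho(Z)\le\frac{\alpha X(\theta')}\theta+(\alpha+1)m|K_\theta|.$$
Proposition 3 and $(1-1/\alpha)^{-p}\le e$ then yield, for $\alpha\ge2$,
$$m\int_0^\infty\alpha\theta^p|F_\theta|\,d\theta\le\frac{e\alpha}p\,\mathrm{OPT}+(\alpha+1)\Lambda\le6\,\mathrm{OPT}+2\alpha\Lambda. \tag{10}$$

For $j\in Z$, tightness of $Z$ and feasibility of $Z\setminus\{j\}$ give
$$w_j\ge y_j(\theta)\ge\theta\big(\rho_\theta(Z)-\rho_\theta(Z\setminus\{j\})\big)\ge\theta\,|I_j\setminus F_\theta|.$$
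Hence either $\delta_j\ge\theta'$, or $F_\theta$ covers at least a $1/\alpha$ fraction of $I_j$. The windows of the second kind have a subfamily with the same union in which every point is covered at most twice. Therefore
$$|U_\theta|\le2\alpha|F_\theta|+|\{x:\delta(x)\ge\theta'\}|.$$
Insert this into (9), and use (10), Lemma 13, and $(1-1/\alpha)^{-\alpha}\le4$. We obtain
$$(\alpha^5-1-4\alpha^2)\Lambda\le(12\alpha+8e\alpha^3)\,\mathrm{OPT}.$$
Since $\Lambda$ is finite, the claim follows. ◀

▶ **Lemma 15** (Side Jobs). *Let $E:=m\int P^\alpha$. The accepted main jobs and the side jobs have a common online fluid schedule with energy at most*
$$\big(E^{1/\alpha}+O(\alpha^{-2})\,\mathrm{OPT}^{1/\alpha}\big)^\alpha+2^p\,\mathrm{OPT}.$$

**Proof.** Assume $M\ge1$, as otherwise there are no side jobs. At most $M$ side jobs of one group run at any time. Indeed, the last of them to arrive counted all the others in step 2 of the filter.

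At a given time, let $q_j$ be the rates of the running side jobs. Put $Q:=\sum_jq_j^\alpha$ and $u:=(Q/M)^{1/\alpha}$. The rates above $u$ sum to at most $Q/u^p=Mu$. Summing over the groups, the rates up to $u$ total at most $Mu\big(1+\sum_{k\ge0}(1+1/\alpha)^{-k}\big)=(\alpha+2)Mu$. Hence $\bar q:=\frac1m\sum_jq_j$ satisfies
$$m\bar q^\alpha\le(\alpha+3)^\alpha(M/m)^pQ\le(\alpha+3)^\alpha\alpha^{-3p}Q .$$
By (8), $\int Q\le2^p\,\mathrm{OPT}$. It follows that $(m\int\bar q^\alpha)^{1/\alpha}=O(\alpha^{-2})\,\mathrm{OPT}^{1/\alpha}$.

Give every side job with $q_j>P+\bar q$ its own processor, at speed $q_j$. There are $k<m$ such jobs. By Lemma 11, all other rates are at most $P+\bar q$, and they sum to at most $(m-k)(P+\bar q)$. So (1) holds if the other processors run at speed $P+\bar q$. The power is at most $m(P+\bar q)^\alpha+Q$, and Minkowski's inequality completes the proof. ◀

### 4.6 Deriving the Tight Competitive Ratio

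**Proof of Theorem 5.** We begin with the upper bound. Since $e^{-\varepsilon p}=O(\alpha^{-5})$, Lemmas 7 and 14 give $\sum_j\Delta_j\le(1+O(1/\alpha))\,\mathrm{OPT}$. Lemmas 12 and 14 together with (7) then yield
$$E\le\Big(1+O\Big(\frac1\alpha\Big)\Big)\frac1{\kappa p}\Big(\frac\kappa{\ln\kappa}\Big)^\alpha\mathrm{OPT}=\big(1+O(\alpha\varepsilon^2)\big)\frac{e^{\alpha-1}}\alpha\,\mathrm{OPT}.$$

By Lemma 15, the side jobs increase this bound by a factor of $1+O(1/\alpha)$ and an additive $2^p\,\mathrm{OPT}$. The discarded jobs cost at most $\mathrm{OPT}$. By Lemma 8(a) and (7), the rejected main jobs cost at most $\kappa^p\sum_j\Delta_j=O(e^\alpha\alpha^{-5})\,\mathrm{OPT}$. As $\alpha\varepsilon^2=25\ln^2\alpha/\alpha$, the upper bound follows from Proposition 1.

For the lower bound, we adapt the construction of [3] to $m$ processors and randomized algorithms. Fix an integer $q\ge2$, and let $\gamma:=1-1/q$ and $t_i:=1-\gamma^i$. *Batch* $i$ consists of $m$ unit jobs with window $[t_i,1)$. Instance $\mathcal I_k$ consists of batches $0,\dots,k$, where $k\le n$ for a large $n$.

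An offline schedule for $\mathcal I_k$ can give each processor one job of every batch. It runs the last $q$ batches at constant speed during $[t_{k-q+1},1)$, which respects the release times because $1-\gamma^i\le i/q$. It runs every earlier batch $i$ during $[t_i,t_{i+1})$. This gives
$$\mathrm{OPT}(\mathcal I_k)\le mW\gamma^{-kp},\qquad W:=q^\alpha\gamma^{(q-1)p}+\frac{q^p\gamma^{qp}}{1-\gamma^p}.$$
(For $k<q-1$, add fictitious batches with negative indices.)

Suppose an algorithm is $\Gamma$-competitive in expectation, and give all jobs a value of at least $\Gamma W\gamma^{-np}$. Let $A_i$ be its expected work per processor during $[t_i,t_{i+1})$ on $\mathcal I_n$. Before time $t_{k+1}$, it cannot distinguish $\mathcal I_k$ from $\mathcal I_n$. Jensen's inequality therefore gives
$$\sum_{i\le k}A_i^\alpha\gamma^{(k-i)p}\le H:=\Gamma Wq^{-p}\qquad\text{for all }k\le n.$$
Summing over $k$, and using the case $k=n$ once more, yields
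$$\sum_{i\le n}A_i^\alpha\le(n+1)(1-\gamma^p)H+H .$$

On $\mathcal I_n$, the expected number of unfinished jobs is at most $m$. Again by Jensen's inequality, the expected work per processor during $[t_{n+1},1)$ is at most $(\Gamma W)^{1/\alpha}$. Hence $\sum_iA_i\ge n-O(1)$, where the constant does not depend on $n$. Since $A^\alpha\ge1+\alpha(A-1)$, also $\sum_iA_i^\alpha\ge n-O(1)$.

Letting $n\to\infty$ gives $(1-\gamma^p)H\ge1$, that is,
$$\Gamma\ge\frac1{q(1-\gamma^p)\gamma^{(q-1)p}+\gamma^{qp}}.$$
As $q\to\infty$, the denominator tends to $(p+1)e^{-p}$. Thus $\Gamma\ge e^{\alpha-1}/\alpha$. ◀

## 5 Conclusion

We showed that the optimal competitive ratio for scheduling valuable jobs on speed-scalable processors is $(1+o(1))\,e^{\alpha-1}/\alpha$. Asymptotically, neither job values nor multiple processors make the problem harder than the classical model of [13], and randomization does not help. Our algorithm also decides on every job at its arrival, so the freedom to abandon jobs later has no asymptotic value either.

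The exact ratio for a fixed exponent remains open. For $\alpha=3$ it lies between $e^2/3\approx2.46$ and $2.82$ in the classical model, and between $2.46$ and $8$ in general. The constants in Sections 4.4 and 4.5 are chosen for large $\alpha$, and sharing the buffer more carefully might narrow the second gap. It would also be useful to have an efficient implementation with finitely many layers and few preemptions.
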